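\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Wo}{\widetilde W^{s,p}_0(\Omega)}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Extremals for the fractional Moser-Trudinger inequality]{Extremal functions for the Moser-Trudinger inequality in fractional Sobolev-Slobodeckij spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge1$, $s\in(0,1)$ and $sp=N$. Let $\alpha^*_{s,N}$ be the exponent introduced by Parini and Ruf and recently shown to be optimal by Le and Wei. We prove that
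\[ \sup\left\{\int_\Omega \exp\left(\alpha^*_{s,N}|u|^{\frac N{N-s}}\right)\,\bigg|\,u\in\Wo,\ [u]_{W^{s,p}(\R^N)}\le1\right\} \]
is attained for every open set $\Omega\subset\R^N$ of finite measure, and that all maximizing sequences are relatively compact. There is no restriction on $s$ and no assumption on $\partial\Omega$. We also obtain extremal functions for the critical inequality on the whole of $\R^N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be an open set of finite measure. For $N\ge2$, the theorem of Trudinger \cite{trudinger}, in the sharp form due to Moser \cite{moser}, says that
\[ \sup\left\{\int_\Omega\exp\left(\alpha|u|^{\frac N{N-1}}\right)\,\bigg|\,u\in W^{1,N}_0(\Omega),\ \|\nabla u\|_{N}\le1\right\} \]
is finite exactly when $\alpha\le N(N\omega_N)^{1/(N-1)}$, where $\omega_N$ is the measure of the unit ball. Compactness is lost at the optimal exponent. Nevertheless the supremum is attained: this was discovered by Carleson and Chang \cite{CC} for balls, and extended to bounded domains by Flucher \cite{flucher} and Lin \cite{lin}.

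Now let $N\ge1$, $s\in(0,1)$ and $sp=N$. Denote by $\Wo$ the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^N)$, and consider
\begin{equation}\label{MT}
\sup\left\{\int_\Omega\exp\left(\alpha|u|^{\frac N{N-s}}\right)\,\bigg|\,u\in\Wo,\ [u]^p_{W^{s,p}(\R^N)}:=\iint\frac{|u(x)-u(y)|^p}{|x-y|^{2N}}\,dx\,dy\le1\right\}.
\end{equation}
For bounded Lipschitz domains and $N\ge2$, Parini and Ruf \cite{PR} proved that \eqref{MT} is finite for small $\alpha$ and infinite when $\alpha$ exceeds
\[ \alpha^*_{s,N}:=N\left(\frac{2(N\omega_N)^2\,\Gamma(p+1)}{N!}\sum_{j=0}^\infty\frac{(N+j-1)!}{j!}\frac1{(N+2j)^p}\right)^{\frac s{N-s}}. \]
The case $N=1$ is due to Iula \cite{iula}. Parini and Ruf asked whether $\alpha^*_{s,N}$ is optimal, whether the inequality holds at the optimal exponent, and whether the supremum is then attained.

Le and Wei \cite{LW} have recently answered the first two questions in the affirmative. For the third, only partial results are known. Mancini and Martinazzi \cite{MM} treated intervals in the Hilbert case $N=1$, $s=\frac12$. Le and Wei proved attainment on balls when $N\ge2$ and $s$ is close to $1$, with an extension to bounded domains containing a large ball, and they also considered singular weights. Our main result settles the third question completely.

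\begin{thm}\label{main}
Let $N\ge1$, $s\in(0,1)$, $sp=N$, and let $\Omega\subset\R^N$ be a nonempty open set of finite measure. For $\alpha=\alpha^*_{s,N}$ the supremum \eqref{MT} is attained. Moreover, every maximizing sequence has a subsequence which converges strongly in $\Wo$ to a maximizer.
\end{thm}

The method also applies to the fractional counterpart of the inequality of Ruf \cite{ruf} and Li and Ruf \cite{liruf}. Put $\Phi(r):=\sum_{j\in\mathbb N,\,j\ge p-1}r^j/j!$.

\begin{thm}\label{whole}
Let $N\ge1$, $s\in(0,1)$ and $sp=N$. Then the following supremum is attained:
\[ \sup\left\{\int_{\R^N}\Phi\left(\alpha^*_{s,N}|u|^{\frac N{N-s}}\right)\,\bigg|\,u\in W^{s,p}(\R^N),\ [u]^p_{W^{s,p}(\R^N)}+\|u\|_p^p\le1\right\}. \]
\end{thm}

Here too, finiteness and optimality of the exponent are proved in \cite{LW}. The case $p=2$ of Theorem \ref{whole} is \cite[Theorem 1.2]{MM}, up to a dilation and a normalization; we prove all the other cases. For extremals of subcritical inequalities on $\R^N$, see \cite{CLZ,LW}.

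We follow the strategy of Carleson and Chang, which is to beat every concentrating sequence by a test function. As in \cite{liruf,MM}, the test function is made of a Green-type function $G$ and a bubble $U$. The usual computation requires the explicit bubble and an expansion of $G$ at its pole, and we have neither when $p\ne2$. We therefore take for $G$ and $U$ the limits of the concentrating sequence itself, and we never compute the concentration level. All we use about $G$ and $U$ is that their deviation from the logarithm, measured by the remainder in a convexity inequality, is integrable over the scales.

If $G$ and $U$ are glued where $|x|^N=e^{-t}$, the strict convexity of $r\mapsto r^{N/(N-s)}$ yields a gain of order $1/t$. (For the role of such lower order terms in the local problem, see \cite{thizy}.) The cost of the gluing is controlled by the deviation on an interval of length $O(\ln t)$. Since $\int^\infty\frac{dt}{t\ln t}$ diverges, this cost is $o(1/t)$ along a sequence. If $\Omega$ is irregular, we cannot exclude that the pole lies on $\partial\Omega$, and the boundary condition has to be restored after the gluing. This is paid for by the energy saved in discarding the part of $G$ near the pole.

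Section 2 fixes the notation and Section 3 contains a monotonicity formula. In Section 4 we rederive, for completeness, the inequalities from \cite{LW} that we need. Concentrating sequences are analyzed in Section 5, the test functions are built in Section 6, and the theorems are proved in Section 7. Section 8 collects some comments.

\section{Notation and preliminary results}

Throughout, $q:=\frac p{p-1}=\frac N{N-s}$, so that $(q-1)p=q$ and $(q-1)(p-1)=1$. In Sections 2--4, the positive constants $c,C$ depend only on $N$ and $s$ unless otherwise indicated.

\subsection{Sobolev-Slobodeckij spaces}

For a measurable $f:\R^N\to\R$ we write
\[ Df(x,y):=f(x)-f(y),\qquad dK:=(\alpha^*_{s,N})^{1-p}\frac{dx\,dy}{|x-y|^{2N}},\qquad E(f):=\iint|Df|^p\,dK. \]
The measure $K$ is symmetric and invariant under isometries and dilations. After multiplying $u$ by $(\alpha^*_{s,N})^{1/q}$, the supremum in Theorem \ref{main} becomes
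\[ S(\Omega):=\sup\left\{\int_\Omega e^{|u|^q}\,\Big|\,u\in\Wo,\ E(u)\le1\right\}. \]
For $\lambda\in\R$, the inequalities
\begin{equation}\label{lattice}
E(\min\{f,g\})\le E(f)+E(g),\qquad E(\min\{f,\lambda\})+E((f-\lambda)_+)\le E(f)
\end{equation}
hold already for the integrands. If $f\in W^{s,p}(\R^N)$, the symmetric decreasing rearrangement $f^*$ of $|f|$ satisfies $E(f^*)\le E(f)$ \cite[Theorem 9.2]{AL}. On a ball, $W^{s,p}$ is compactly embedded in $L^p$ \cite[Theorem 7.1]{DPV}.

\begin{lem}\label{ideal}
If $g\in\Wo$, $0\le f\le|g|$ and $E(f)<\infty$, then $f\in\Wo$.
\end{lem}
\begin{proof}
Let $g_n\in C_c^\infty(\Omega)$ converge to $g$. The functions $\min\{f,|g_n|\}$ are bounded in $W^{s,p}(\R^N)$. They have compact support in $\Omega$, so they belong to $\Wo$ by mollification. They converge to $f$ in $L^p$, and $\Wo$ is weakly closed.
\end{proof}

\subsection{Logarithmic coordinates}

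For $t\in\R$ we set
\begin{gather*}
\ell(x):=-N\ln|x|,\qquad A_t:=\{t<\ell<t+1\},\qquad \Delta_t:=1+|\ell-t|,\\
d\mu:=\frac{dx}{\omega_N|x|^N},\qquad d\mu_t:=e^{-|\ell-t|}\,d\mu .
\end{gather*}
Thus $dx=\omega_Ne^{-\ell}d\mu$, and the image of $\mu$ under $\ell$ is the Lebesgue measure. A \emph{median} of $f$ on $A_t$ is a number $\gamma$ such that both $A_t\cap\{f\le\gamma\}$ and $A_t\cap\{f\ge\gamma\}$ have $\mu$-measure at least $\frac12$. Comparing $|x-y|$ with $\max\{|x|,|y|\}$ gives
\begin{equation}\label{Kbounds}
dK\ge c\,e^{-|D\ell|}d\mu\,d\mu\ \text{ everywhere},\qquad dK\le Ce^{-|D\ell|}d\mu\,d\mu\ \text{ on }\{|D\ell|\ge1\}.
\end{equation}
The proof of \cite[Proposition 4.3]{PR} shows that
\[ \int_{S^{N-1}}\frac{d\mathcal H^{N-1}(\sigma)}{|r\sigma-y|^{2N}}=N\omega_N\frac{r^2+|y|^2}{\big|r^2-|y|^2\big|^{N+1}}; \]
for $N=1$ this is elementary. Hence, for $g\ge0$,
\begin{equation}\label{radial}
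\iint g(D\ell,y)\,dK=\int_{\R^N}\int_\R g(h,y)\,k(h)\,dh\,d\mu(y),\qquad
k(h):=\frac{\omega_N^2}{(\alpha^*_{s,N})^{p-1}}\,\frac{2\cosh(h/N)}{|2\sinh(h/N)|^{N+1}}.
\end{equation}
The even function $k$ behaves like $|h|^{-N-1}$ at $0$ and like $e^{-|h|}$ at infinity. An integration by parts and the expansion $(2\sinh\xi)^{-N}=\sum_j\binom{N+j-1}je^{-(N+2j)\xi}$ give
\begin{equation}\label{moment}
\int_\R|h|^pk(h)\,dh=\frac{2\omega_N^2N^p\,p}{(\alpha^*_{s,N})^{p-1}}\int_0^\infty\frac{\xi^{p-1}}{(2\sinh\xi)^N}\,d\xi=1.
\end{equation}
Therefore $\rho_0(\xi):=\int_{|\xi|}^\infty h^{p-1}k(h)\,dh$ and $\rho:=\rho_0*\one_{(0,1)}$ are probability densities on $\R$, and
\begin{equation}\label{rho}
\rho(\xi)\le C(1+|\xi|)^{p-1}e^{-|\xi|}.
\end{equation}

\subsection{A convexity remainder}

For $a,b\in\R$ let
\[ \Psi(a,b):=|a+b|^p-|b|^p-p|b|^{p-2}b\,a\ge0,\qquad \Psi(a,0)=|a|^p. \]
This function is comparable to $(|a|+|b|)^{p-2}a^2$. Indeed, by homogeneity one may take $b=1$, and the ratio is then positive with positive finite limits as $a\to0$ and $a\to\pm\infty$. It follows that
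\begin{align}
\Psi(a,b)&\le C\Psi(a_1,b)+C\Psi(a_2,b)&&\text{if }|a|\le|a_1|+|a_2|,\label{P1}\\
\Psi(a,b')&\le C\theta^{|p-2|}\Psi(a,b)&&\text{if }\theta\ge1,\ \theta^{-1}|b|\le|b'|\le\theta|b|,\label{P2}\\
|a|^p&\le C\Psi(a,b)&&\text{if }|a|\ge|b|.\label{P3}
\end{align}

\section{A monotonicity formula}

We define the energy and the \emph{deficit} of $f$ at scale $t$ by
\[ e_f(t):=\iint_{y\in A_t}|Df|^p\,dK,\qquad d_f(t):=\iint_{y\in A_t}\Psi(Df-D\ell,D\ell)\,dK, \]
where $x$ ranges over all of $\R^N$. Let $\F$ be the vector space of functions with $e_f(t)<\infty$ for all $t$. By \eqref{radial} and \eqref{moment}, $e_\ell\equiv1$. For $f\in\F$ both $e_f$ and $d_f$ are continuous.

For $a+1\le b$, with $a=-\infty$ or $b=+\infty$ allowed, put
\[ \zeta_{a,b}:=\int_a^b\one_{A_t}\,dt. \]
This is a $1$-Lipschitz function of $\ell$ with values in $[0,1]$. It equals $1$ on $\{a+1\le\ell\le b\}$ and vanishes outside $\{a<\ell<b+1\}$. We have $\int_a^be_f=\iint\zeta_{a,b}(y)|Df|^p\,dK$, and similarly for $d_f$. Using also \eqref{P3}, we obtain
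\begin{equation}\label{basic}
\int_\R e_f=E(f),\qquad e_f(t)\le\int_{t-1}^{t+1}e_f,\qquad d_f(t)\le\int_{t-1}^{t+1}d_f,\qquad e_f\le C(1+d_f).
\end{equation}

Let $\M_t$ be the set of pairs $(x,y)$ which lie neither in $\{\ell\le t\}^2$ nor in $\{\ell\ge t+1\}^2$. These are the pairs affected by a cut across $A_t$.

\begin{lem}\label{cut}
Let $\kappa\in\{0,1\}$, let $\varphi$ have median $0$ on $A_t$, and set $I:=\iint_{y\in A_t}\Psi(D\varphi,\kappa D\ell)\,dK$. Let $\zeta$ be a $1$-Lipschitz function of $\ell$ with values in $[0,1]$. Then
\[ \int\Psi(\varphi,\kappa\Delta_t)\,d\mu_t\le CI,\qquad \iint_{\M_t}\Psi(D(\zeta\varphi),\kappa D\ell)\,dK\le CI. \]
\end{lem}
\begin{proof}
Fix $x$. The points $y\in A_t$ with $\varphi(x)\varphi(y)\le0$ and $|D\ell|\ge\frac18$ form a set of $\mu$-measure at least $\frac14$. For such $y$ we have $|D\varphi|\ge|\varphi(x)|$ and $|D\ell|\le\Delta_t(x)\le17|D\ell|$. The first inequality follows from \eqref{P1}, \eqref{P2} and \eqref{Kbounds}.

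For the second, by symmetry it suffices to treat the pairs with $y\in A_t$ and those with $\ell(y)\le t$, $\ell(x)\ge t+1$. If $y\in A_t$, we use
\[ |D(\zeta\varphi)|\le|D\varphi|+\min\{1,|D\ell|\}\,|\varphi(y)| \]
and \eqref{P1}. By homogeneity and \eqref{P2},
\[ \Psi(\min\{1,|h|\}\varphi(y),\kappa h)\le C\min\{1,|h|\}^p(1+|h|)^{|p-2|}\,\Psi(\varphi(y),\kappa\Delta_t(y)). \]
The factor depending on $h$ is integrable against $k$. So these pairs contribute at most $CI$, by \eqref{radial} and the first inequality.

If $\ell(y)\le t$ and $\ell(x)\ge t+1$, then $dK\le C\,d\mu_t(x)\,d\mu_t(y)$ and $\frac12\max\{\Delta_t(x),\Delta_t(y)\}\le D\ell\le\Delta_t(x)\Delta_t(y)$. Since $|D(\zeta\varphi)|\le|\varphi(x)|+|\varphi(y)|$, the integrand is at most
\[ C\Delta_t(y)^{|p-2|}\Psi(\varphi(x),\kappa\Delta_t(x))+C\Delta_t(x)^{|p-2|}\Psi(\varphi(y),\kappa\Delta_t(y)), \]
and the first inequality applies again.
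\end{proof}

For $f\in\F$ we introduce the average
\[ m_f(t):=\int\rho(\ell-t)\,f\,d\mu. \]
It is a two-sided variant of the average used in \cite[Section 2]{LW} for monotone radial profiles. By \eqref{rho} and H\"older's inequality, $|m_f(t)|\le C\|f\|_{L^p(\mu_t)}$. Let $\gamma_t$ be any median of $f$ on $A_t$. Lemma \ref{cut} with $\kappa=0$ gives $\int|f-\gamma_t|^pd\mu_t\le Ce_f(t)$. Thus $m_f$ is well defined, and
\begin{equation}\label{poincare}
|m_f(t)-\gamma_t|^p+\int|f-m_f(t)|^p\,d\mu_t\le Ce_f(t).
\end{equation}
Since $m_\ell(t)=t+\frac12$, applying this to $f-\ell$ gives
\begin{equation}\label{median}
|m_f(t)-t-\gamma|\le C(1+e_f(t))^{1/p}\qquad\text{if $\gamma$ is a median of $f-\ell$ on $A_t$.}
\end{equation}
Lemma \ref{cut} also yields
\begin{equation}\label{cutoff}
E(\zeta_{a,b}f)\le\int_a^be_f+C\sum_{t\in\{a,b\}\cap\R}\big(e_f(t)+|\gamma_t|^p\big).
\end{equation}
Indeed, a pair outside $\M_a\cup\M_b$ contributes only if both points lie in $\{a+1\le\ell\le b\}$. On $\M_t$ we write $\zeta_{a,b}f=\zeta_{a,b}(f-\gamma_t)+\gamma_t\zeta_{a,b}$ and use $\iint_{\M_t}\min\{1,|D\ell|\}^p\,dK\le C$.

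The next identity expresses the fact that the logarithm is a fundamental solution of the fractional $p$-Laplacian when $sp=N$; compare \cite{DQ,LW}.

\begin{prop}\label{mono}
If $f\in\F$, then $m_f\in C^1(\R)$ and
\begin{equation}\label{identity}
d_f=e_f-p\,m_f'+p-1,\qquad |m_f'|^p\le e_f,\qquad \Psi(m_f'-1,1)\le d_f.
\end{equation}
\end{prop}
\begin{proof}
Let $J(t):=\iint_{y\in A_t}|D\ell|^{p-2}D\ell\,Df\,dK$. By H\"older's inequality the integral converges absolutely and $|J|^p\le e_f$; moreover $J$ is continuous. Expanding $\Psi$ gives $d_f=e_f-pJ+p-1\ge\Psi(J-1,1)$. It remains to prove that $m_f'=J$.

Replacing $f$ by its average over the orthogonal group does not change $J$. So, with $\bar f(t):=\int_{A_t}f\,d\mu$, formula \eqref{radial} gives
\[ J(t)=\int_\R|h|^{p-2}h\,k(h)\big(\bar f(t+h)-\bar f(t)\big)\,dh. \]
By Fubini's theorem, which applies because $m_{|f|}$ is finite,
\begin{align*}
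\int_a^bJ&=\int_\R|h|^{p-2}h\,k(h)\int_0^h\big(\bar f(b+\xi)-\bar f(a+\xi)\big)\,d\xi\,dh\\
&=\int_\R\rho_0(\xi)\big(\bar f(b+\xi)-\bar f(a+\xi)\big)\,d\xi=m_f(b)-m_f(a).\qedhere
\end{align*}
\end{proof}

Whenever the relevant integral is finite, we put
\[ P_f(t):=\int_{-\infty}^te_f-p\,m_f(t)+(p-1)t,\qquad Q_f(t):=\int_t^{\infty}e_f+p\,m_f(t)-(p-1)t. \]
Proposition \ref{mono} then becomes the monotonicity formula
\begin{equation}\label{PQ}
P_f'=d_f\ge0,\qquad Q_f'=-d_f\le0,\qquad P_f+Q_f=E(f).
\end{equation}

\section{Validity of the inequality at the optimal exponent}

The following proposition is contained in \cite{LW}. We deduce it from \cite[Lemma 1]{adams}, which reads as follows. Let $a\ge0$ be measurable on $\R\times(0,\infty)$, with $a(\tau,t)\le1$ for $0<\tau<t$ and $b:=\sup_{t>0}\int_{\R\setminus(0,t)}a(\tau,t)^q\,d\tau<\infty$. Then, for all $\phi\ge0$ with $\int_\R\phi^p\le1$,
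\[ \int_0^\infty\exp\left(\Big(\int_\R a(\tau,t)\phi(\tau)\,d\tau\Big)^q-t\right)dt\le C(p,b). \]

\begin{prop}\label{critical}
Let $f=w(\ell)$, where $w$ is nondecreasing and vanishes on $(-\infty,0)$, and let $E(f)<\infty$. Then
\begin{gather}
w(t)^q\le(t+C)E(f)^{q-1}\qquad\text{for }t>0,\label{pointwise}\\
\int_0^\infty e^{\beta(w(t)^q-t)}\,dt\le C\qquad\text{if }E(f)\le1\text{ and }\beta\in\{\tfrac12,1\}.\label{half}
\end{gather}
Consequently, if $u\in W^{s,p}(\R^N)$ vanishes outside a set $Y$ of finite measure and $E(u)\le1$, then
\begin{equation}\label{MTcrit}
\int_Ye^{|u|^q}\le C|Y|.
\end{equation}
\end{prop}
\begin{proof}
Let $\phi:=e_f^{1/p}$. The number $w(\tau+\frac12)$ is a median of $f$ on $A_\tau$. For $\tau_1\in(-2,-1)$ and $\tau_2\in(t,t+1)$, \eqref{poincare} and \eqref{identity} give $w(t)\le\int_{\tau_1}^{\tau_2}\phi+C\phi(\tau_1)+C\phi(\tau_2)$. Averaging over $\tau_1$ and $\tau_2$,
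\[ w(t)\le C\int_{-2}^0\phi+\int_0^t\phi+C\int_t^{t+1}\phi. \]
H\"older's inequality gives \eqref{pointwise}. Adams' lemma, applied to $\beta^{-1/p}\phi(\cdot/\beta)$ in the variable $\beta t$, gives \eqref{half}. Finally, \eqref{MTcrit} reduces to \eqref{half} with $\beta=1$ by rearrangement and dilation.
\end{proof}

\begin{cor}\label{local}
If $e_f\le M$ on $\R$, there is $c_M>0$ such that, for all $t\in\R$ and $\beta>0$,
\[ \int_{A_t}\exp\big(c_M|f-m_f(t)|^q\big)\,d\mu\le C,\qquad \int_{A_t}\exp\big(\beta|f-m_f(t)|\big)\,d\mu\le C(M,\beta). \]
\end{cor}
\begin{proof}
By \eqref{cutoff}, \eqref{poincare} and $|m_f'|^p\le M$, the function $\zeta_{t-1,t+1}(f-m_f(t))$ has energy at most $CM$. Now \eqref{MTcrit} gives the first bound, and Young's inequality the second.
\end{proof}

\section{Concentrating sequences}

We call $(G,U)\in\F\times\F$ a \emph{limit pair} if $G\ge0$ and
\[ \int_{-\infty}^0(e_G+d_U)+\int_0^\infty(d_G+e_U)<\infty. \]
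By \eqref{PQ}, its renormalized energy $R(G,U):=P_G(+\infty)+Q_U(-\infty)$ is finite. In this section, constants may depend on the sequence under consideration, but not on the index $n$.

\begin{lem}\label{scale}
Let $w_n\ge0$ be nondecreasing functions on $(0,\infty)$ which tend to $0$ pointwise. Suppose that
\[ \sup_n\int_0^\infty e^{(w_n^q-t)/2}\,dt<\infty,\qquad \liminf_{n\to\infty}\int_0^\infty\big(e^{w_n^q}-1\big)e^{-t}\,dt>0. \]
Then there are $M>0$ and, along a subsequence, $T_n\to\infty$ such that $T_n^{1/p}w_n(T_n)\ge T_n-M$.
\end{lem}
\begin{proof}
There is $\delta>0$ such that, for each $j$, we have $\int_j^\infty e^{w_n^q-t}\,dt>\delta$ for large $n$. If $w_n(t)^q<t-M$ for all $t>j$, this integral is at most $Ce^{-M/2}$. For $M$ large we therefore find $T_n\to\infty$ with $w_n(T_n)^q\ge T_n-M$, which implies the claim.
\end{proof}

\begin{lem}\label{profiles}
Let $T_n\to\infty$, and let $0\le G_n\in W^{s,p}(\R^N)$ satisfy $\theta_n:=T_n-E(G_n)\ge0$. Suppose that, for some $M>0$,
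\begin{itemize}
\item[(a)] $|\{\ell>T_n\}\cap\{G_n\ge T_n-M\}|\ge M^{-1}e^{-T_n}$;
\item[(b)] $G_n$ has a median on $A_0$ which is at most $M\theta_n^{1/p}$.
\end{itemize}
Then $E(\zeta_{-\infty,0}G_n)$ is bounded. Moreover, there is a limit pair $(G,U)$ such that, along a subsequence, $G_n\to G$ a.e., $\theta_n\to\theta\in[0,\infty)$, and
\[ R(G,U)\le-\theta,\qquad \lim_{n\to\infty}\int_{\{|x|<1\}}\big(\exp(T_n^{1-q}G_n^q)-1\big)\,dx=\int_{\R^N}e^{qU}\,dx. \]
\end{lem}
\begin{proof}
Write $T=T_n$, and $e_n,d_n,m_n$ for $e_{G_n},d_{G_n},m_{G_n}$.

\emph{Step 1: bounds.} Let $\D_n:=\int_{-\infty}^0e_n+\int_0^Td_n+\int_T^\infty e_n$. By \eqref{basic}, $e_n\le C(1+\D_n)$ on $\R$. The set in (a) has $\mu_T$-measure at least $(M\omega_N)^{-1}$. Hence \eqref{poincare}, (a) and (b) give
\[ m_n(T)\ge T-C(1+\D_n)^{1/p},\qquad 0\le m_n(0)\le C(1+\D_n+\theta_n)^{1/p}. \]
Integrating the identity in \eqref{identity} over $(0,T)$, we find
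\[ \D_n+\theta_n=p\big(T-m_n(T)+m_n(0)\big)\le C(1+\D_n+\theta_n)^{1/p}. \]
Since $p>1$, it follows that
\begin{equation}\label{bounds}
\D_n+\theta_n+\sup_\R e_n+m_n(0)+|m_n(T)-T|\le C.
\end{equation}
In particular $E(\zeta_{-\infty,0}G_n)\le C$ by \eqref{cutoff}. Passing to a subsequence, $\theta_n\to\theta$.

\emph{Step 2: the limit pair.} Let $U_n(x):=G_n(e^{-T/N}x)-T$. Then
\[ e_{U_n}(t)=e_n(T+t),\qquad d_{U_n}(t)=d_n(T+t),\qquad m_{U_n}(t)=m_n(T+t)-T. \]
By \eqref{bounds} and \eqref{poincare}, $G_n$ and $U_n$ are bounded in $L^p(\mu_0)$ and in $W^{s,p}_{\rm loc}(\R^N\setminus\{0\})$. Along a subsequence they converge, a.e.\ and weakly in $L^p(\mu_0)$, to functions $G$ and $U$. By Fatou's lemma $(G,U)$ is a limit pair. For fixed $a,b$ and large $n$, \eqref{PQ} gives
\[ P_{G_n}(a)+Q_{U_n}(b)\le P_{G_n}(T+b)+Q_{G_n}(T+b)-T=-\theta_n. \]
The averages $m_{G_n}(a)$ and $m_{U_n}(b)$ converge by weak convergence. So Fatou's lemma yields $P_G(a)+Q_U(b)\le-\theta$, and hence $R(G,U)\le-\theta$.

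\emph{Step 3: the integral.} By \eqref{identity}, $|m_n'-1|\le\varepsilon+C_\varepsilon d_n$ for every $\varepsilon\in(0,1)$. Integrating from $0$ or from $T$, we get
\[ 0\le m_n(t)\le t+\varepsilon\min\{t,T-t\}+C_\varepsilon\qquad\text{for }0\le t\le T. \]
By convexity, $r^q\le r-(1-2^{1-q})\min\{r,1-r\}$ on $[0,1]$. Also, $r\mapsto r^q$ is Lipschitz on $[0,2]$. Fixing $\varepsilon$ small, we conclude that for large $n$
\[ m_n(t)\le2T,\qquad T^{1-q}m_n(t)^q\le t-c\min\{t,T-t\}+C\qquad\text{for }0\le t\le T. \]
With $g:=|G_n-m_n(t)|$ we have $T^{1-q}G_n^q\le T^{1-q}m_n(t)^q+Cg+CT^{1-q}g^q$. Since $T^{1-q}\to0$, Corollary \ref{local} gives $\int_{A_t}\exp(T^{1-q}G_n^q)\,dx\le Ce^{-c\min\{t,T-t\}}$. Therefore, for $j\in\mathbb N$,
\begin{equation}\label{neck}
\int_{\{j<\ell<T-j\}}\exp(T^{1-q}G_n^q)\,dx\le Ce^{-cj}.
\end{equation}
On $\{0<\ell<j\}$ the integrand tends to $1$ a.e., and it is bounded in $L^2$ by Corollary \ref{local}. So it tends to $1$ in $L^1$. Finally,
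\[ \int_{\{\ell>T-j\}}\exp(T^{1-q}G_n^q)\,dx=\int_{\{\ell>-j\}}\exp\big(T(1+U_n/T)^q-T\big)\,dx. \]
The last integrand tends to $e^{qU}$ a.e.\ and is at most $\exp(C|U_n|+CT^{1-q}|U_n|^q)$. By \eqref{cutoff} and \eqref{bounds}, $E(\zeta_{-j-1,\infty}U_n)\le C_j$. Hence the integrand is bounded in $L^2(\{\ell>-j\})$ by \eqref{MTcrit}, and the integral tends to $\int_{\{\ell>-j\}}e^{qU}$. We conclude by letting $j\to\infty$ and using \eqref{neck}.
\end{proof}

We can now describe concentrating sequences on $\Omega$. The normalization of $|\Omega|$ below can always be achieved by a dilation.

\begin{prop}\label{conc}
Suppose that $|\Omega|\le\omega_N/6$. Let $0\le u_n\in\Wo$ satisfy $E(u_n)\le1$, $u_n\to0$ a.e., and $\int_\Omega e^{u_n^q}\to S>|\Omega|$. Then there are $x_0\in\R^N$ and a limit pair $(G,U)$ such that
\[ R(G,U)\le0,\qquad \min\{G(\cdot-x_0),1\}\in\Wo,\qquad S=|\Omega|+\int_{\R^N}e^{qU}. \]
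\end{prop}
\begin{proof}
Write $u_n^*=w_n(\ell)$. Since $u_n\to0$ in measure, \eqref{half} shows that Lemma \ref{scale} applies. Put $v_n:=T_n^{1/p}u_n$ and $\lambda_n:=T_n-M-1$. Then $E(v_n)\le T_n$, and $Y_n:=\{v_n\ge\lambda_n+1\}$ has measure at least $\omega_Ne^{-T_n}$.

Both $\min\{v_n,\lambda_n\}$ and $(v_n-1)_+$ are at least $\lambda_n$ on $Y_n$. By rearrangement and \eqref{pointwise}, each has energy at least $\lambda_n^p(T_n+C)^{1-p}\ge T_n-C$. So \eqref{lattice} gives
\begin{equation}\label{slabs}
E((v_n-\lambda_n)_+)\le C,\qquad E(\min\{v_n,1\})\le C.
\end{equation}

We next find a center, in the spirit of Lieb's translation lemma \cite{lieb}. Let $0<\delta\le\omega_N/2$, and suppose that $\{v_n>\lambda_n\}$ meets every ball of radius $e^{-T_n/N}$ in measure at most $\delta e^{-T_n}$. For $x\in Y_n$, the function $(v_n-\lambda_n)_+$ is at least $1$ at $x$, and it vanishes on at least half of the ball of volume $2\delta e^{-T_n}$ centered at $x$. Hence
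\[ E((v_n-\lambda_n)_+)\ge c\,|Y_n|\,(\delta e^{-T_n})^{-1}\ge c/\delta. \]
This contradicts \eqref{slabs} if $\delta$ is small. So there are points $x_n$ such that $G_n:=v_n(x_n+\cdot)$ satisfies (a) in Lemma \ref{profiles}, with a larger $M$. Condition (b) holds with median $0$, because $\mu(A_0\cap\{G_n>0\})\le e|\Omega|/\omega_N<\frac12$.

Let $(G,U)$ be the resulting limit pair. The functions $\zeta_{-\infty,0}G_n$ have bounded energy and vanish outside sets of measure $|\Omega|$. By \eqref{MTcrit} and the convexity of the exponential,
\[ \int_{\{|x|>1\}}\big(\exp(T_n^{1-q}G_n^q)-1\big)\le CT_n^{1-q}\to0. \]
Thus $S-|\Omega|=\int e^{qU}$.

The zero function has deficit $p-1$ at every scale, so $G\not\equiv0$. Hence $\liminf_n|\Omega\cap(x_n+B)|>0$ for some ball $B$. Since $|\Omega|<\infty$, the sequence $x_n$ is bounded, and we may assume $x_n\to x_0$. The functions $\min\{v_n,1\}$ are bounded in $\Wo$ by \eqref{slabs} and Lemma \ref{ideal}. They converge in $L^1_{\rm loc}$ to $\min\{G(\cdot-x_0),1\}$, which therefore belongs to $\Wo$.
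\end{proof}

\section{Construction of the test functions}

In this section $(G,U)$ is an arbitrary limit pair, on which constants may depend. By \eqref{basic}, $e_G$ and $e_U$ are bounded, and $d_G(t)$, $d_U(-t)$, $e_U(t)$ tend to $0$ as $t\to+\infty$. So \eqref{identity} gives
\begin{equation}\label{slopes}
\lim_{t\to+\infty}m_G'(t)=1,\qquad \lim_{t\to-\infty}m_U'(t)=1,\qquad \lim_{t\to+\infty}m_U'(t)=0.
\end{equation}
Fix $0<\eta<\min\{1,\frac{q-1}2\}$. By Corollary \ref{local} and \eqref{slopes},
\begin{equation}\label{tails}
\int_{\R^N}e^{qU+\eta|U|+\eta|\ell|}\,dx\le C\sum_{j\in\mathbb Z}e^{q\,m_U(j)+\eta|m_U(j)|+\eta|j|-j}<\infty.
\end{equation}
Moreover,
\begin{equation}\label{nu}
\nu:=\inf_{\beta\in\R}\int_{\R^N}e^{qU}\min\{1,(U-\beta)^2\}\,dx>0.
\end{equation}
Indeed, the integral is continuous in $\beta$, it is positive because $U$ is not constant, and it tends to $\int e^{qU}$ as $|\beta|\to\infty$.

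We need two lemmas. The first estimates the cost of gluing.

\begin{lem}\label{glue}
Let $V\in\F$ with $\int_0^\infty e_V<\infty$, and suppose that $G-\ell$ and $V-\ell$ have a common median $\gamma$ on $A_t$. Let $\chi:=\zeta_{t,\infty}$ and $v:=(1-\chi)G+\chi V$. Then, with $C_0=C_0(N,s)$,
\[ E(v)\le P_G(t)+Q_V(t)+C_0\big(d_G(t)+d_V(t)\big). \]
\end{lem}
\begin{proof}
Since $1-\chi=\zeta_{-\infty,t}$, \eqref{cutoff} shows that $E(v)<\infty$. We have
\[ v-\ell-\gamma=(1-\chi)(G-\ell-\gamma)+\chi(V-\ell-\gamma). \]
By \eqref{P1} and Lemma \ref{cut} with $\kappa=1$, the integral of $\Psi(Dv-D\ell,D\ell)$ over $\M_t$ is at most $C_0(d_G(t)+d_V(t))$. Let $a<t-1$ and $b>t+1$. On $\{\ell\le t\}^2$ we have $Dv=DG$ and $\zeta_{a,b}(y)=\zeta_{a,t}(y)$. On $\{\ell\ge t+1\}^2$ we have $Dv=DV$ and $\zeta_{a,b}(y)=\zeta_{t,b}(y)$. Hence
\[ \int_a^bd_v\le\int_a^td_G+\int_t^bd_V+C_0\big(d_G(t)+d_V(t)\big). \]
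By \eqref{PQ}, $E(v)=P_v(a)+\int_a^bd_v+Q_v(b)$, and so
\[ E(v)\le P_G(t)+Q_V(t)+C_0\big(d_G(t)+d_V(t)\big)+(P_v-P_G)(a)+(Q_v-Q_V)(b). \]
As $a\to-\infty$, both $\int_{-\infty}^ae_v$ and $\int_{-\infty}^ae_G$ tend to $0$. Since $v-G$ vanishes on $\{\ell\le t\}$, \eqref{rho} gives
\[ |m_{v-G}(a)|\le C(1+t-a)^{p-1}e^{a-t}\int\Delta_t^{p-1}|v-G|\,d\mu_t\to0. \]
Thus $(P_v-P_G)(a)\to0$. In the same way $(Q_v-Q_V)(b)\to0$ as $b\to+\infty$.
\end{proof}

The second lemma will restore the boundary condition. It is essential that the first integral in \eqref{obs2} has coefficient $1$.

\begin{lem}\label{obstacle}
There is $L_0$ with the following property. Let $L\ge L_0$, and suppose that $m_G\ge\lambda+L$ on $[a-1,\infty)$. Then $z:=(\lambda-G)_+$ satisfies
\begin{align}
E(\zeta_{a,b}\,z)&\le C\int_{a-2}^{b+1}d_G+Ce^{-L/5}\qquad\text{for }a+1\le b<\infty,\label{obs1}\\
E(\zeta_{a,\infty}\,z)&\le\int_a^\infty d_G+C\int_{a-2}^{a+1}d_G+Ce^{-L/5}.\label{obs2}
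\end{align}
\end{lem}
\begin{proof}
Let $g:=(G-\lambda)_+$, so that $G=\lambda+g-z$ and $e_G\ge e_g+e_z$. By \eqref{identity}, $d_G\ge d_g+e_z+p\,m_z'$. Since $d_g\ge0$ and $m_z\ge0$,
\begin{equation}\label{ez}
\int_{a-1}^\tau e_z\le\int_{a-1}^\tau d_G+p\,m_z(a-1)\qquad\text{for all }\tau\ge a-1.
\end{equation}
Put $t:=a-1$ and write $G=\ell+\gamma+\varphi$, where $\gamma$ is a median of $G-\ell$ on $A_t$. By \eqref{median}, $t+\gamma\ge\lambda+L/2$ if $L_0$ is large. Hence $z\le(\Delta_t+|\varphi|-L/2)_+$. Distinguishing the cases $|\varphi|\ge\Delta_t$ and $|\varphi|<\Delta_t$, and using \eqref{P3}, we get
\[ z\,\Delta_t^{p-1}\le C\Psi(\varphi,\Delta_t)+2\Delta_t^p\,\one_{\{\Delta_t\ge L/4\}}. \]
Integrate against $\mu_t$. By \eqref{rho}, Lemma \ref{cut} and \eqref{basic},
\begin{equation}\label{mz}
m_z(a-1)\le Cd_G(a-1)+Ce^{-L/5}\le C\int_{a-2}^ad_G+Ce^{-L/5}.
\end{equation}
If $L_0$ is large, \eqref{poincare} shows that the medians of $G$ on $A_\tau$ exceed $\lambda$ for all $\tau\ge a$. So $z$ has median $0$ on these annuli. Both estimates now follow from \eqref{cutoff}, the bound $e_z(\tau)\le\int_{\tau-1}^{\tau+1}e_z$, \eqref{ez} and \eqref{mz}.
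\end{proof}

We come to the main result of this section.

\begin{prop}\label{test}
There is $c>0$ such that, for a sequence of values $t\to\infty$, one can find a function $\hat v$ and a number $\E\in[t/2,2t]$ satisfying
\begin{itemize}
\item[(i)] $0\le\hat v\le2\min\{G,t\}$ on $\R^N$, and $\hat v\le G$ on $\{\ell\le t\}$;
\item[(ii)] $E(\hat v)\le\E+R(G,U)-t^{-2}$;
\item[(iii)] $\displaystyle\int_{\{\ell>t\}}\exp\big(\E^{1-q}\hat v^q\big)\,dx\ge\int_{\R^N}e^{qU}\,dx+\frac ct$.
\end{itemize}
\end{prop}
\begin{proof}
Let $t$ be large and $L:=\Lambda\ln t$, where $\Lambda:=2\max\{5,2C_0,1/\eta\}$. Then $e^{-L/5}$, $e^{-L/(2C_0)}$ and $e^{-\eta L}$ are at most $t^{-2}$.

\emph{Step 1: where to cut $G$.} Set
\[ \delta(t):=\int_{t-3}^{t+6L+2}d_G. \]
A large number $\tau$ lies in this interval of integration only if $\tau-C\ln\tau\le t\le\tau+3$. By Fubini's theorem, $\int^\infty\frac{\delta(t)}{\ln t}\,dt<\infty$. Since $\int^\infty\frac{dt}{t\ln t}=\infty$, there is a sequence $t\to\infty$ along which
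\begin{equation}\label{good}
t\,\delta(t)\to0.
\end{equation}
From now on $t$ is a large element of this sequence.

\emph{Step 2: where to cut $U$.} We claim that there is $\sigma\in[L,2L]$ with
\begin{equation}\label{hole}
C_0\,d_U(-\sigma)\le\Theta(\sigma)+Ct^{-2},\qquad\text{where }\Theta(\sigma):=\int_{-\infty}^{-\sigma}d_U.
\end{equation}
This is a form of Widman's hole-filling argument \cite{widman}. We may assume that $C_0d_U(-\sigma)>\Theta(\sigma)$ on all of $[L,2L]$. Then $\Theta'<-\Theta/C_0$ there, so $\Theta(\frac32L)\le\Theta(0)t^{-2}$. Some $\sigma\in[\frac32L,\frac32L+1]$ satisfies $d_U(-\sigma)\le\Theta(\frac32L)$, and the claim follows.

\emph{Step 3: gluing.} Put $T:=t+\sigma$ and $V(x):=U(e^{T/N}x)+H$. The constant $H$ is chosen so that $G-\ell$ and $V-\ell$ have a common median on $A_t$. By \eqref{median}, $m_G(t)=H+m_U(-\sigma)+O(1)$. So \eqref{slopes} gives
\begin{equation}\label{H}
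H=m_G(t)+\sigma+o(L)=t+o(t).
\end{equation}
We have $d_V(t)=d_U(-\sigma)$, $d_G(t)\le\delta(t)$ and, by \eqref{PQ},
\[ P_G(t)=P_G(+\infty)-\int_t^\infty d_G,\qquad Q_V(t)=Q_U(-\infty)-\Theta(\sigma)+pH-(p-1)T. \]
By \eqref{hole}, the function $v$ of Lemma \ref{glue} therefore satisfies
\begin{equation}\label{Ev}
E(v)\le R(G,U)+pH-(p-1)T-\int_t^\infty d_G+C\big(\delta(t)+t^{-2}\big).
\end{equation}

\emph{Step 4: the boundary condition.} Let $\lambda:=H+L$. By \eqref{H}, $\lambda\le m_G(t)+4L$ and $\lambda=t+o(t)$. Together with \eqref{slopes}, this gives
\begin{equation}\label{margins}
m_G\ge\frac\lambda2+\frac t3\ \text{ on }[t-2,\infty),\qquad m_G\ge\lambda+L\ \text{ on }[t+6L-1,\infty).
\end{equation}
Define
\[ h_1:=\zeta_{t-1,\,t+6L+1}\,(\lambda-2G)_+,\qquad h_2:=\zeta_{t+6L,\,\infty}\,(\lambda-G)_+,\qquad \hat v:=\big(\min\{v,\lambda-h_1,\lambda-h_2\}\big)_+. \]
Then $0\le\hat v\le\lambda\le2t$. Moreover, $v=G$ on $\{\ell\le t\}$, $\lambda-h_1\le2G$ on $\{t\le\ell\le t+6L+1\}$, and $\lambda-h_2\le G$ on $\{\ell\ge t+6L+1\}$. This proves (i).

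By \eqref{margins} we may apply \eqref{obs1} at the level $\lambda/2$ and \eqref{obs2} at the level $\lambda$. We obtain
\[ E(h_1)+E(h_2)\le\int_t^\infty d_G+C\big(\delta(t)+t^{-2}\big). \]
By \eqref{lattice}, $E(\hat v)\le E(v)+E(h_1)+E(h_2)$, and the term $\int_t^\infty d_G$ cancels the one in \eqref{Ev}. Hence (ii) holds with
\[ \E:=pH-(p-1)T+\varepsilon,\qquad \varepsilon:=C\big(\delta(t)+t^{-2}\big), \]
for a suitable $C$. By \eqref{good} and \eqref{H}, $\varepsilon=o(1/t)$ and $\E=t+o(t)$.

\emph{Step 5: the integral.} Let
\[ X:=\big\{\xi\in\R^N\ \big|\ |\ell(\xi)|\le L-1,\ |U(\xi)|\le L,\ G(e^{-T/N}\xi)\ge\lambda/2\big\}. \]
By \eqref{tails}, the set where one of the first two conditions fails contributes at most $Ce^{-\eta L}$ to $\int e^{qU}$. If both hold, then $x:=e^{-T/N}\xi$ satisfies $t+1\le\ell(x)\le t+3L$, and $e^{qU}d\xi\le\omega_Ne^{(q+1)L}d\mu$. By \eqref{margins} and Corollary \ref{local},
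\[ \mu\big(\{t+1\le\ell\le t+3L\}\cap\{G<\lambda/2\}\big)\le CLe^{-t/3}. \]
Since $\mu$ is dilation invariant and $L=\Lambda\ln t$, we conclude that
\begin{equation}\label{lost}
\int_{\R^N\setminus X}e^{qU}\le Ct^{-2}.
\end{equation}

For $\xi\in X$ we have $h_1(x)=h_2(x)=0$ and $v(x)=H+U(\xi)\in[0,\lambda]$. So $\hat v(x)=H+U(\xi)$. By strict convexity,
\[ r^q\ge qr-(q-1)+c\min\{1,(r-1)^2\}\qquad\text{for }r\ge0. \]
Take $r=\hat v(x)/\E$ and multiply by $\E$. Since $qH-(q-1)\E=T-(q-1)\varepsilon$ and $1\le\E\le2t$,
\[ \E^{1-q}\hat v(x)^q\ge T+qU(\xi)-(q-1)\varepsilon+\frac c{2t}\min\big\{1,(U(\xi)+H-\E)^2\big\}. \]
Now $dx=e^{-T}d\xi$. Using $e^r\ge1+r$, \eqref{nu} and \eqref{lost}, we get
\[ \int_{\{\ell>t\}}\exp\big(\E^{1-q}\hat v^q\big)\,dx\ge e^{-(q-1)\varepsilon}\left(\int_{\R^N}e^{qU}+\frac{c\,\nu}{2t}-\frac C{t^2}\right). \]
Since $\varepsilon=o(1/t)$, this proves (iii).
\end{proof}

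\section{Existence of extremal functions}

\subsection{Proof of Theorem \ref{main}}

After a dilation, $|\Omega|\le\omega_N/6$. Clearly $S(\Omega)>|\Omega|$. By \eqref{MTcrit}, $S(\Omega)<\infty$ and $\|u\|_p^p\le CE(u)$ on $\Wo$. Let $u_n$ be a maximizing sequence. Along a subsequence it converges weakly and a.e.\ to some $u\in\Wo$.

Suppose that $u=0$. Apply Proposition \ref{conc} to $|u_n|$, and then Proposition \ref{test} to the resulting pair. Set $\hat u:=\E^{-1/p}\hat v(\cdot-x_0)$. Since $R(G,U)\le0$, we have $E(\hat u)\le1$. Since $0\le\hat v\le2t\min\{G,1\}$, Lemma \ref{ideal} gives $\hat u\in\Wo$. But
\[ \int_\Omega e^{\hat u^q}=|\Omega|+\int_{\R^N}\big(e^{\hat u^q}-1\big)\ge|\Omega|+\int_{\R^N}e^{qU}+\frac ct-\omega_Ne^{-t}=S(\Omega)+\frac ct-\omega_Ne^{-t}, \]
which is impossible for large $t$.

Thus $u\ne0$, and we finish with the argument of Lions \cite{lions}. The Brezis-Lieb lemma \cite{BL}, applied to $Du_n$ in $L^p(K)$, gives
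\begin{equation}\label{BL}
\limsup_{n\to\infty}E(u_n-u)\le1-E(u)<1.
\end{equation}
By dominated convergence $E((|u|-j)_+)\to0$ as $j\to\infty$. So \eqref{MTcrit} implies $e^{\beta|u|^q}\in L^1(\Omega)$ for all $\beta$. Now use $|u_n|^q\le(1+\varepsilon)|u_n-u|^q+C_\varepsilon|u|^q$ with $\varepsilon$ small. H\"older's inequality, \eqref{BL} and \eqref{MTcrit} show that $e^{|u_n|^q}$ is bounded in $L^r(\Omega)$ for some $r>1$. By Vitali's theorem $\int_\Omega e^{|u|^q}=S(\Omega)$, so $u$ is a maximizer. Necessarily $E(u)=1$, since otherwise a multiple of $u$ would do better. Strong convergence then follows from \eqref{BL}. \qed

\subsection{Proof of Theorem \ref{whole}}

In view of \cite[Theorem 1.2]{MM} we assume $p\ne2$. Up to a dilation and a constant factor, the supremum is
\[ S_\infty:=\sup\left\{\int_{\R^N}\Phi(|u|^q)\,\Big|\,E(u)+\|u\|_p^p\le1\right\}>0. \]
Write $\Phi(r^q)=a_pr^p+\Phi_1(r)$, where $a_p:=1/(p-1)!$ if $p$ is an integer and $a_p:=0$ otherwise. Then $\Phi_1\ge0$, and $\Phi_1(r)=o(r^p)$ as $r\to0$.

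We first check that $S_\infty>a_p$, by the scaling used by Ishiwata \cite{ishiwata} in the local case. Only integers $p\ge3$ need to be considered. Fix $0\le\varphi\in C_c^\infty(\R^N)$ with $E(\varphi)=1$, and let $u$ be the dilate of $\varepsilon\varphi$ with $\|u\|_p^p=1-\varepsilon^p$. The first two terms of $\Phi$ give $S_\infty\ge(1-\varepsilon^p)(a_p+c\,\varepsilon^q)$. This exceeds $a_p$ for small $\varepsilon$, because $q<p$.

By rearrangement there is a maximizing sequence $0\not\equiv u_n=w_n(\ell)\ge0$ with $w_n$ nondecreasing. We may assume that $u_n\to u$ a.e.\ and $\|u_n\|_p^p\to\tau\in[0,1]$. Note that $\omega_N|x|^Nu_n(x)^p\le\|u_n\|_p^p$. The function $g_n:=E(u_n)^{-1/p}(u_n-w_n(0))_+$ vanishes outside the unit ball, and $E(g_n)\le1$. As in \cite{ruf,liruf}, H\"older's inequality gives
\begin{equation}\label{ruf}
u_n\le E(u_n)^{1/p}g_n+\omega_N^{-1/p}\|u_n\|_p\le(g_n^q+C)^{1/q}.
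\end{equation}
In particular $\Phi(u_n^q)\le Cu_n^p$ outside the unit ball, and $S_\infty<\infty$ by \eqref{MTcrit}.

Suppose that $\tau=0$. Then $w_n\to0$ pointwise and
\[ S_\infty\le\liminf_{n\to\infty}\int_{\{|x|<1\}}\big(e^{u_n^q}-1\big). \]
By \eqref{ruf} and \eqref{half}, Lemma \ref{scale} applies. The functions $G_n:=T_n^{1/p}u_n$ are radially nonincreasing and satisfy $\|G_n\|_p^p\le T_n-E(G_n)$. So they fulfil (a) and (b) in Lemma \ref{profiles}. That lemma and Fatou's lemma give a limit pair with
\[ R(G,U)\le-\|G\|_p^p,\qquad S_\infty\le\int_{\R^N}e^{qU}. \]
Let $\hat v$ and $\E$ be as in Proposition \ref{test}. By (i) and (ii), for large $t$,
\[ E(\hat v)+\|\hat v\|_p^p\le\E-t^{-2}+(2t)^p\omega_Ne^{-t}\le\E. \]
So $\hat u:=\E^{-1/p}\hat v$ is admissible. Since $\hat u^q\le Ct$, (iii) gives
\[ \int_{\R^N}\Phi(\hat u^q)\ge\int_{\R^N}e^{qU}+\frac ct-Ct^pe^{-t}>S_\infty \]
for large $t$, a contradiction.

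Hence $\tau>0$, and $E(u_n)\le1-\tau/2$ for large $n$. By the first inequality in \eqref{ruf} and by \eqref{MTcrit}, $e^{u_n^q}$ is bounded in $L^r_{\rm loc}(\R^N)$ for some $r>1$. The radial decay of $u_n$ shows that $\int_{\{|x|>j\}}\Phi_1(u_n)\to0$ as $j\to\infty$, uniformly in $n$. Therefore
\[ S_\infty=a_p\tau+\int_{\R^N}\Phi_1(u). \]
Since $S_\infty>a_p$, we have $u\ne0$. Choose $\lambda\ge1$ with $\lambda^N\|u\|_p^p=\tau$. As $E(u)\le1-\tau$, the function $u(\cdot/\lambda)$ is admissible. It gives the value $a_p\tau+\lambda^N\int\Phi_1(u)\ge S_\infty$, so it is a maximizer. \qed

\section{Conclusions and final remarks}

Together with \cite{LW}, Theorem \ref{main} gives a positive answer to the three questions on optimality, the endpoint and attainment raised in \cite[Section 6]{PR}.

We used only that $\Wo$ is a closed subspace of $W^{s,p}(\R^N)$, that its elements vanish outside $\Omega$, and that it satisfies Lemma \ref{ideal}. Theorem \ref{main} therefore also holds for the space $\{u\in W^{s,p}(\R^N)\mid u=0\text{ a.e.\ outside }\Omega\}$ considered in \cite{LW}, for every measurable $\Omega$ of finite measure. In either space a maximizer cannot change sign, since otherwise $E(|u|)<E(u)$ and a multiple of $|u|$ would do better.

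The proof does not identify $U$, and it does not give the value of the concentration level. For balls this level is estimated from both sides in \cite{LW}. It would be interesting to determine it for $p\ne2$, and to know whether the nonnegative maximizer on a ball is unique.

\end{document}
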